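# The Crystal Duality Principle: a short proof in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini's Crystal Duality Principle attaches to any Hopf algebra two connected Poisson groups and two Lie bialgebras, reached through 1-parameter deformations. In characteristic zero it asserts that they form two Poisson dual pairs. We give a short elementary proof which does not use the Global Quantum Duality Principle. Both dualities come from one cancellation lemma, proved by Krull's intersection theorem. The same argument gives the dualities in positive characteristic and for bialgebras. We also show that an accessory claim of the original paper, the freeness of all four deformations, needs an extra hypothesis.

*Keywords: filtered and graded Hopf algebras; Poisson groups; Lie bialgebras; Drinfeld's functors.*

## Introduction

Two kinds of Hopf algebras can be read directly as geometry: function algebras $F[G]$ of groups, and (restricted) enveloping algebras $\mathcal U(\mathfrak g)$ of Lie algebras. The Crystal Duality Principle of Gavarini [Ga1] ties an arbitrary Hopf algebra, or even a bialgebra $B$, to four objects of geometrical type.

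The construction starts from two filtrations of $B$: the powers $J^n$ of the augmentation ideal, and the kernels $D_n$ of the reduced iterated coproducts. Put $B^\vee=B/\bigcap_n J^n$ and $B'=\bigcup_n D_n$, and let $B^\vee_t$ and $B'_t$ be their Rees algebras. Drinfeld's functors produce two more $\Bbbk[t]$-bialgebras, $(B^\vee_t)'$ and $(B'_t)^\vee$. The Principle says that these give deformations

$$
F[G_+]\ \overset{B'_t}{\longleftrightarrow}\ B'\ \overset{(B'_t)^\vee}{\longleftrightarrow}\ \mathcal U(\mathfrak k_-),
\qquad
\mathcal U(\mathfrak g_-)\ \overset{B^\vee_t}{\longleftrightarrow}\ B^\vee\ \overset{(B^\vee_t)'}{\longleftrightarrow}\ F[K_+].
\tag{★}
$$

The middle terms are the fibres at $t=1$ and the outer terms are the fibres at $t=0$. Here $G_+$ and $K_+$ are connected Poisson groups, though $K_+$ may be only a monoid if $B$ has no antipode, and $\mathfrak g_-$, $\mathfrak k_-$ are Lie bialgebras. For Hopf algebras in characteristic zero, the Principle adds that $\mathfrak k_-$ and $\mathfrak g_-$ are the cotangent Lie bialgebras of $G_+$ and $K_+$. These are Theorems 3.5 and 5.4 of [Ga1], with Propositions 5.2 and 5.3 there. They make up Theorem 5.2 below.

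In [Ga1] the pair $(G_+,\mathfrak g_-)$ is treated directly. The other pair and the two dualities are deduced from five theorems of [Ga2], which belong to the twenty-page proof of the Global Quantum Duality Principle. That result is a global version of Drinfeld's formal principle ([Dr], §7, proved in [Ga3]). A later treatment of the functor $(\ )'$, by Tsymbaliuk and Weekes ([FT], Appendix A), works under additional assumptions on PBW generators. We know of no other proof in full generality.

Our proof has two steps. Say that a deformation $N$ is *of function type* if $t^{-1}\operatorname{Ker}\epsilon$ is closed under commutators and, in characteristic $p>0$, under $p$-th powers. First, the functor $(\ )'$ produces deformations of function type. Second, for any such $N$, division by $t$ identifies the cotangent space of $N|_{t=0}$ with the primitive part of $N^\vee|_{t=0}$. The only delicate point is injectivity, and it follows from the cancellation rule

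$$I^n\cap tN=tI^{n-1},\qquad I=tN+\operatorname{Ker}\epsilon .$$

Applying the two steps to $N=B'_t$ and to $N=(B^\vee_t)'$ gives the two halves of (★), dualities included. We need no completions, dual Hopf algebras or structure theory of algebraic groups. The three textbook facts we use are stated in §1.4.

The argument gives somewhat more than [Ga1]. The dualities need neither characteristic zero nor an antipode, and the description of $F[G_+]$ as a truncated polynomial algebra does not need a perfect field. On the other hand, [Ga1] also asserts that the four deformations are always free over $\Bbbk[t]$, so that their fibres have constant dimension. We prove this for the two deformations of $B'$, and for those of $B^\vee$ in countable dimension. In general it is false (§6.2).

Several ingredients are borrowed. The functors are Drinfeld's. The product formula (1.1) and its use for commutators come from Kassel and Turaev [KT]. The view of the Rees algebras as values of Drinfeld's functors, the ideal $I$, the identity $((M^\vee)')^\vee=M^\vee$ and the substance of §3 are Gavarini's [Ga1–2]. So is the idea of expanding a $p$-th power modulo iterated commutators. The symmetrization argument of §2 is the classical one behind the theorems of Cartier and Milnor–Moore (see [MM], [Sw]).

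Our contribution is the direct proof of the cancellation rule and the reduction of both dualities to it. Gavarini's analysis of the $I$-adic filtration, as we recall it, goes instead through the $I$-adic completion and formal power series. Our model was Micali's theorem [Mi] that the symmetric and Rees algebras of an ideal generated by a regular sequence coincide. For commutative $N$, the algebra $N^\vee$ describes a Néron blowup, and Theorem 4.2 parallels the known description of its special fibre [MRR].

## § 1 Notation and terminology

**1.1 Bialgebras, groups and Lie algebras.** Fix a field $\Bbbk$ of characteristic $p\ge0$, and put $R=\Bbbk[t]$. For a bialgebra $M$ we write $M^+=\operatorname{Ker}\epsilon$ and $\nabla=\Delta-\Delta^{\rm op}$, and we denote by $P(M)$ the primitive part. For a $\Bbbk$-bialgebra $A$ we put $Q(A)=A^+/(A^+)^2$.

The symbol $\mathcal U(\mathfrak g)$ means the universal enveloping algebra if $p=0$ and the restricted one if $p>0$. When $p=0$, the word "restricted" and all conditions on $p$-th powers are to be ignored.

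Groups and monoids are affine schemes, not necessarily reduced or of finite type. We call $G$ *connected* if $F[G]$ has no non-trivial idempotents. For $p>0$ we say that $G$ has *dimension 0 and height 1* if $a^p=0$ for all $a\in F[G]^+$. If $F[G]$ is a Poisson bialgebra, the *cotangent Lie bialgebra* $\operatorname{coLie}(G)$ is $Q(F[G])$, with bracket induced by $\{\ ,\ \}$ and cobracket induced by $\nabla$.

**1.2 Drinfeld's maps.** Let $M$ be a bialgebra over a commutative ring, with iterated coproducts $\Delta^n:M\to M^{\otimes n}$. Put $\delta_0=\epsilon$ and $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n$ for $n\ge1$.

The module $M^{\otimes n}$ is a direct sum of components indexed by the subsets $\Phi$ of $[n]=\{1,\dots,n\}$. The $\Phi$-component has $M^+$ in the places of $\Phi$ and scalars elsewhere. The $\Phi$-component $\delta_\Phi(x)$ of $\Delta^n(x)$ is $\delta_{|\Phi|}(x)$ inserted in the places of $\Phi$. Components multiply according to the union of their indices, so

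$$
\delta_n(x_1\cdots x_m)=\sum_{\Phi_1\cup\dots\cup\Phi_m=[n]}\delta_{\Phi_1}(x_1)\cdots\delta_{\Phi_m}(x_m).
\tag{1.1}
$$

Coassociativity gives

$$
(\delta_a\otimes\delta_b)\Delta=\delta_{a+b}\quad(a,b\ge0),
\qquad
(\delta_2\otimes\mathrm{id}^{\otimes(n-1)})\,\delta_n=\delta_{n+1}\quad(n\ge1).
\tag{1.2}
$$

**1.3 Forms.** A *form* of a $\Bbbk$-bialgebra $E$ is an $R$-subalgebra $M\subseteq E[t^{\pm1}]$ such that

$$M[t^{-1}]=E[t^{\pm1}],\qquad \epsilon(M)\subseteq R,\qquad \Delta(M)\subseteq M\otimes_RM .$$

Torsion-free $R$-modules are flat, so tensor powers of submodules of $E[t^{\pm1}]$ embed in $E^{\otimes n}[t^{\pm1}]$, and the last condition makes sense. A *Hopf form* is a form of a Hopf algebra which is stable under the antipode.

For $c\in\Bbbk\setminus\{0\}$, the element $t$ is invertible modulo $t-c$, so $M/(t-c)M\cong E$. Thus a form is a flat deformation of $E$. We write $\overline M=M/tM$ for its *special fibre*, and $\bar x$ for the class of $x$.

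If $\overline M$ is commutative, it is a Poisson bialgebra with $\{\bar x,\bar y\}=\overline{t^{-1}[x,y]}$. If it is cocommutative, it is a co-Poisson bialgebra with cobracket $\bar x\mapsto\overline{t^{-1}\nabla(x)}$. As usual, the axioms are the identities satisfied by $[\ ,\ ]$ and $\nabla$ in $M$, divided by $t$ or $t^2$.

**1.4 Three standard facts.**

*(F1)* A finite subset of a $\Bbbk$-coalgebra lies in a finite-dimensional subcoalgebra ([Sw], §2.2). Hence a finite subset of a commutative $\Bbbk$-bialgebra lies in a finitely generated, and so Noetherian, sub-bialgebra.

*(F2)* (Krull; [AM], Theorem 10.17.) Let $\mathfrak n$ be an ideal of a commutative Noetherian ring, and $V$ a finitely generated module. Each $w\in\bigcap_j\mathfrak n^jV$ satisfies $w=aw$ for some $a\in\mathfrak n$.

*(F3)* (Jacobson; [Ja], Ch. V, §7.) In an associative algebra of characteristic $p>0$, the difference $(\sum_i a_i)^p-\sum_i a_i^p$ is a linear combination of iterated commutators, each with $p$ entries taken among the $a_i$.

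## § 2 Connecting functors and monomials

For a $\Bbbk$-bialgebra $B$, put $J=B^+$ and $D_n=\operatorname{Ker}\delta_{n+1}$. By (1.2) we have $\Bbbk=D_0\subseteq D_1\subseteq\cdots$. Set $B^\vee=B/\bigcap_nJ^n$ and $B'=\bigcup_nD_n$.

**Lemma 2.1.** *(a) $B^\vee$ is a quotient bialgebra of $B$, and a Hopf algebra if $B$ is one.*

*(b) $B'$ is a sub-bialgebra of $B$, and always a Hopf algebra.*

*Proof.* (a) Let $x\in\bigcap_nJ^n$. The image of $\Delta(x)$ in $B^\vee\otimes B^\vee$ lies in $X\otimes X$ for some finite-dimensional $X$, and $X$ embeds in $B/J^n$ for large $n$. Since $\Delta(J^{2n})\subseteq J^n\otimes B+B\otimes J^n$, that image is zero. An antipode preserves each $J^n$.

(b) Formula (1.1) gives $D_aD_b\subseteq D_{a+b}$. For $x\in D_n$, formula (1.2) gives

$$(\delta_{n+1}\otimes\mathrm{id})\Delta(x)=\delta_{n+1}(x)\otimes1+\delta_{n+2}(x)=0,$$

and likewise on the other side. Hence $\Delta(D_n)\subseteq D_n\otimes D_n$. The convolution power $\delta_1^{*n}$ factors through $\delta_n$, so the series $\sum_n(-1)^n\delta_1^{*n}$ is finite on each element of $B'$. It is the convolution inverse of $\mathrm{id}=\epsilon+\delta_1$. ∎

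**2.2 Reduced monomials.** Let $(x_i)$ be a family indexed by a totally ordered set. A monomial $x_{i_1}\cdots x_{i_n}$ is *reduced* if $i_1\le\dots\le i_n$ and, when $p>0$, each index occurs fewer than $p$ times. Its *symmetrization* is

$$\sum_{\sigma\in S_n}x_{i_{\sigma(1)}}\otimes\dots\otimes x_{i_{\sigma(n)}} .$$

If the $x_i$ are linearly independent, so are the symmetrizations of the reduced monomials of length $n$. Indeed, they involve disjoint sets of basic tensors, and each coefficient is a product of factorials which are non-zero in $\Bbbk$.

**Lemma 2.3.** *Let $A$ be a $\Bbbk$-bialgebra, and $\mathfrak m=A^+$.*

*(a) If $A$ is generated as an algebra by a restricted Lie subalgebra $\mathfrak l\subseteq P(A)$, then $A=\mathcal U(\mathfrak l)$ and $\mathfrak l=P(A)$.*

*(b) If elements $a_i\in\mathfrak m$ are linearly independent modulo $\mathfrak m^2$, then their reduced monomials of length $n$ are linearly independent modulo $\mathfrak m^{n+1}$.*

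*Proof.* (a) By (1.1), $\delta_n$ kills a product of fewer than $n$ primitive elements, and sends a product of $n$ of them to its symmetrization. Let $u\in A$ be a non-trivial combination of reduced monomials in a basis of $\mathfrak l$, and let $n$ be the greatest length occurring. Then $\delta_n(u)\ne0$ by §2.2, so $u\neq0$. The reduced monomials span $\mathcal U(\mathfrak l)$, by its defining relations, so the surjection $\mathcal U(\mathfrak l)\to A$ is injective. If $u$ is primitive, then $n=1$ and $\epsilon(u)=0$, so $u\in\mathfrak l$.

(b) Let $q:\mathfrak m\to Q(A)$ be the projection. Apply $q^{\otimes n}$ to (1.1), with all factors in $\mathfrak m$. Only the terms with non-empty, pairwise disjoint $\Phi_j$ survive. Hence $q^{\otimes n}\delta_n$ kills $\mathfrak m^{n+1}$, and sends a monomial of length $n$ in the $a_i$ to the corresponding symmetrization in the $q(a_i)$. Now use §2.2. ∎

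## § 3 Deformations I — Drinfeld's functors

**3.1 Definitions.** For a form $M$ of $E$, let $M^\vee$ be the $R$-subalgebra of $E[t^{\pm1}]$ generated by $t^{-1}M^+$, and let

$$M'=\{\,x\in E[t^{\pm1}]\ :\ \delta_n(x)\in t^nM^{\otimes n}\ \text{ for all }n\ge0\,\}.$$

Since $x=\delta_0(x)+\delta_1(x)$, we have

$$M'\subseteq M,\qquad (M')^+\subseteq tM. \tag{3.1}$$

If $M$ is a Hopf form, the antipode $S$ preserves both $M^\vee$ and $M'$. Indeed, $S$ is anti-multiplicative and preserves $M^+$, and $\delta_nS$ equals $S^{\otimes n}\delta_n$ up to reversal of the tensor factors.

A form $N$ is *of function type* if $t^{-1}N^+$ is closed under commutators and $p$-th powers, that is,

$$[x,y]\in tN^+\quad\text{and}\quad x^p\in t^{p-1}N^+\qquad\text{for all }x,y\in N^+. \tag{3.2}$$

Then $\overline N$ is commutative, so it is the function algebra of a Poisson monoid. This monoid has dimension 0 and height 1 if $p>0$.

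**Lemma 3.2.** *Let $M$ be a form. Then $M^\vee$ is a form, the elements of $t^{-1}M^+$ become primitive in $\overline{M^\vee}$, and $M\subseteq(M^\vee)'$.*

*Proof.* Put $L=t^{-1}M^+$. For $n\ge1$ we have $\delta_n(M)\subseteq(M^+)^{\otimes n}=t^nL^{\otimes n}$, which gives the last claim. The case $n=2$ shows that

$$\Delta(u)\in u\otimes1+1\otimes u+t\,L\otimes L\qquad(u\in L).$$

Together with $\epsilon(L)=0$ and $M\subseteq M^\vee$, this gives the other two claims. ∎

**Proposition 3.3.** *Let $M$ be a form of $E$, put $N=M'$, and assume that $N[t^{-1}]=E[t^{\pm1}]$. Then $N$ is a form of function type, and $\overline N$ has no non-trivial idempotents.*

*Proof. Products and commutators.* Let $x,y\in N$. The term $\delta_\Phi(x)\delta_\Psi(y)$ of $\delta_n(xy)$ lies in $t^{|\Phi|+|\Psi|}M^{\otimes n}$, and $|\Phi|+|\Psi|\ge n$. So $N$ is an $R$-subalgebra. In

$$\delta_n([x,y])=\sum_{\Phi\cup\Psi=[n]}[\delta_\Phi(x),\delta_\Psi(y)]$$

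the terms with $\Phi\cap\Psi=\emptyset$ vanish, and the others lie in $t^{n+1}M^{\otimes n}$. So $[x,y]\in tN^+$.

*Coproducts.* Define linear maps

$$\sigma_n:\overline N\to\overline M^{\otimes n},\qquad \sigma_n(\bar x)=\overline{t^{-n}\delta_n(x)}\qquad(n\ge0).$$

They are jointly injective, because the vanishing of all $\sigma_n(\bar x)$ says exactly that $t^{-1}x\in N$. As $\Bbbk$ is a field, the maps $\sigma_a\otimes\sigma_b$ are jointly injective on $\overline N\otimes\overline N$.

Given $x\in N$, the assumption provides a least $r\ge0$ such that $w=t^r\Delta(x)$ lies in $N\otimes N$. By (1.2), $(\sigma_a\otimes\sigma_b)(\bar w)$ is the class of $t^r\cdot t^{-a-b}\delta_{a+b}(x)$. If $r>0$, all these classes vanish. Then $w\in t(N\otimes N)$, against the choice of $r$. So $r=0$, and $N$ is a form.

*Powers.* Let $p>0$, $x\in N^+$ and $n\ge1$. The algebra $N^{\otimes n}$ is commutative modulo $t$, so its iterated commutators with $p$ entries are divisible by $t^{p-1}$. By (F3),

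$$\Delta^n(x^p)=\Big(\sum_\Phi\delta_\Phi(x)\Big)^p\in\sum_\Phi\delta_\Phi(x)^p+t^{p-1}N^{\otimes n}.$$

Take the $[n]$-component. By (3.1) and the inequality $np\ge n+p-1$,

$$\delta_n(x^p)\in\delta_n(x)^p+t^{p-1}(N^+)^{\otimes n}\subseteq t^{n+p-1}M^{\otimes n}.$$

Hence $x^p\in t^{p-1}N^+$.

*Idempotents.* By (3.1) we have $(N^+)^{n+1}\subseteq t^{n+1}M$, so $\sigma_n$ kills $(\overline N^+)^{n+1}$. An idempotent of $\overline N^+$ is therefore killed by every $\sigma_n$, and so is zero. For any idempotent $e\in\overline N$, either $e$ or $1-e$ lies in $\overline N^+$. ∎

## § 4 Deformations II — Poisson duality

In this section $N$ is a form of function type. We put $A=\overline N$ and $\mathfrak m=A^+$, and we let $I=tN+N^+$ be the preimage of $\mathfrak m$ in $N$.

**Lemma 4.1** (Cancellation). *For all $n\ge1$ one has $I^n\cap tN=tI^{n-1}$.*

*Proof.* The left $N$-module $W=I^n/tI^{n-1}$ is killed by $t$, so it is an $A$-module. Reduction modulo $t$ gives an $A$-linear map $\mu:W\to A$. We must show that $\mu$ is injective.

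For $m\ge n$ and $a_1,\dots,a_m\in\mathfrak m$, choose lifts $x_i\in I$, and let $\langle a_1,\dots,a_m\rangle\in W$ be the class of $x_1\cdots x_m$. Changing a lift alters the product by an element of $tI^{m-1}$. So does exchanging two adjacent factors, since $[I,I]\subseteq tI$. The symbol is therefore well defined, $\Bbbk$-multilinear and symmetric. If $p>0$, it vanishes when $p$ of its entries are equal, because $x^p\in t^{p-1}I\subseteq tI^{p-1}$ for $x\in N^+$. For $a\in\mathfrak m$ we have

$$
a\,\langle a_1,\dots,a_m\rangle=\langle a,a_1,\dots,a_m\rangle=\langle aa_1,a_2,\dots,a_m\rangle .
\tag{4.1}
$$

Moreover $\mu\langle a_1,\dots,a_m\rangle=a_1\cdots a_m$, and the symbols with $n$ entries span $W$.

Let $w\in\operatorname{Ker}\mu$, and write it as a sum of symbols with $n$ entries. By (F1), these entries lie in a Noetherian sub-bialgebra $C\subseteq A$. Put $\mathfrak n=C^+$, and let $V_m$ be the span of the symbols with $m$ entries, all in $\mathfrak n$. By (4.1) and symmetry, $V_n$ is generated over $C$ by the symbols with $n$ entries from a finite generating set of the ideal $\mathfrak n$. Also $V_m=\mathfrak n^{m-n}V_n$.

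We claim that $w\in V_m$ for all $m\ge n$. This holds for $m=n$. Assume it for some $m$, and lift a basis of $\mathfrak n/\mathfrak n^2$ to elements $c_i\in\mathfrak n$. By the properties of the symbols,

$$w\equiv\sum\gamma_{i_1\dots i_m}\langle c_{i_1},\dots,c_{i_m}\rangle\pmod{V_{m+1}},$$

where the coefficients lie in $\Bbbk$ and the sum runs over the reduced monomials of length $m$. Applying $\mu$ gives $\sum\gamma_{i_1\dots i_m}c_{i_1}\cdots c_{i_m}\in\mathfrak n^{m+1}$. By Lemma 2.3(b), applied to $C$, all the coefficients vanish. So $w\in V_{m+1}$, and the claim follows.

By (F2) we now have $w=aw$ for some $a\in\mathfrak n$, hence $w=a^nw$. On the other hand, (4.1) and symmetry give

$$a^n\langle a_1,\dots,a_n\rangle=a_1\cdots a_n\,\langle a,\dots,a\rangle,$$

where the last symbol has $n$ entries. By linearity, $w=a^nw=\mu(w)\,\langle a,\dots,a\rangle=0$. ∎

**Theorem 4.2.** *Let $N$ be a form of function type, and put $\mathfrak l=P(\overline{N^\vee})$. Then $\overline{N^\vee}=\mathcal U(\mathfrak l)$ is a co-Poisson Hopf algebra, and $\mathfrak l$ is a restricted Lie bialgebra. The map $x\mapsto\overline{t^{-1}x}$, for $x\in N^+$, induces an isomorphism of Lie bialgebras*

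$$\lambda:Q(\overline N)\longrightarrow\mathfrak l .$$

*Proof.* Put $L=t^{-1}N^+$. We have $Q(\overline N)=N^+/(tN^++(N^+)^2)$, and division by $t$ sends the denominator onto $tL+tL^2\subseteq tN^\vee$. So $\lambda$ is well defined as a map to $\overline{N^\vee}$.

Its image is the image of $L$. This consists of primitive elements by Lemma 3.2, is a restricted Lie subalgebra by (3.2), and generates $\overline{N^\vee}$ by definition. By Lemma 2.3(a), the image is $\mathfrak l$ and $\overline{N^\vee}=\mathcal U(\mathfrak l)$.

For injectivity, let $x\in N^+$ satisfy $t^{-1}x\in tN^\vee$. Since $t\in I$, the modules $t^{-n}I^n$ increase with $n$, and their union contains $N^\vee$. Hence $t^{n-2}x\in I^n$ for some $n\ge2$. If $n>2$, Lemma 4.1 gives $t^{n-3}x\in I^{n-1}$. Repeating this step we reach $x\in I^2$, so $\bar x\in\mathfrak m^2$.

As $\overline{N^\vee}$ is cocommutative, it is co-Poisson by §1.3. Finally, for $x,y\in N^+$ we have

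$$[t^{-1}x,t^{-1}y]=t^{-1}\big(t^{-1}[x,y]\big),\qquad t^{-1}\nabla(t^{-1}x)=t^{-2}\nabla(x),$$

with $\nabla(x)\in N^+\otimes N^+$. The first identity says that $\lambda$ preserves brackets. The second says that the cobracket maps $\mathfrak l$ into $\mathfrak l\otimes\mathfrak l$, so that $\mathfrak l$ is a Lie bialgebra, and that $\lambda$ preserves cobrackets. ∎

## § 5 The Crystal Duality Principle

**5.1 The Rees algebras.** Let $B$ be a $\Bbbk$-bialgebra. By Lemma 2.1, $B^\vee[t]$ and $B'[t]$ are forms of $B^\vee$ and $B'$. Reading the definitions of §3.1 in each degree in $t$, we find

$$
B^\vee_t:=(B^\vee[t])^\vee=\bigoplus_{n\in\mathbb Z}t^{-n}J^n,
\qquad
B'_t:=(B'[t])'=\bigoplus_{n\ge0}t^nD_n .
\tag{5.1}
$$

In the first formula $J^n$ stands for its image in $B^\vee$, and means $B^\vee$ when $n\le0$. These are the Rees algebras of [Ga1], §5.1. Their special fibres are

$$\widehat B=\bigoplus_{n\ge0}J^n/J^{n+1},\qquad \widetilde B=\bigoplus_{n\ge0}D_n/D_{n-1}\quad(D_{-1}=0).$$

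**Theorem 5.2** (The Crystal Duality Principle). *Let $B$ be a bialgebra over any field $\Bbbk$.*

*(a) $B'_t$ and $(B'_t)^\vee$ are Hopf forms of $B'$. Likewise $B^\vee_t$ and $(B^\vee_t)'$ are forms of $B^\vee$, and Hopf forms if $B$ is a Hopf algebra. In particular, their fibres at $t=1$ are $B'$ and $B^\vee$ respectively.*

*(b) $\widehat B=\mathcal U(\mathfrak g_-)$ as graded co-Poisson Hopf algebras, for a restricted Lie bialgebra $\mathfrak g_-$ which is graded as a Lie algebra.*

*(c) $\widetilde B=F[G_+]$ as graded Poisson Hopf algebras, for a connected Poisson group $G_+$. As an algebra, $\widetilde B$ is a polynomial algebra $\Bbbk[\{x_i\}]$ if $p=0$, and a truncated one $\Bbbk[\{x_i\}]/(\{x_i^p\})$ if $p>0$.*

*(d) $(B'_t)^\vee|_{t=0}=\mathcal U(\mathfrak k_-)$ for a restricted Lie bialgebra $\mathfrak k_-$.*

*(e) $(B^\vee_t)'|_{t=0}=F[K_+]$ for a connected Poisson monoid $K_+$, which is a group if $B$ is a Hopf algebra.*

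*(f) There are natural isomorphisms of Lie bialgebras $\operatorname{coLie}(G_+)\cong\mathfrak k_-$ and $\operatorname{coLie}(K_+)\cong\mathfrak g_-$.*

*All these constructions are functorial in $B$. If $p>0$, then $G_+$ and $K_+$ have dimension 0 and height 1. If $p=0$ and $\dim B<\infty$, then $\widehat B=\widetilde B=\Bbbk$.*

*Proof.* First take $M=B'[t]$ and $N=M'=B'_t$. The assumption of Proposition 3.3 holds by (5.1). So $N$ is a Hopf form of function type, and $\widetilde B=F[G_+]$ with $G_+$ a connected Poisson group. By Lemma 3.2 and §3.1, $N^\vee$ is a Hopf form. Theorem 4.2 gives (d) and the first half of (f).

Next take $M=B^\vee_t$ and $N=M'$. By Lemma 3.2, $M$ is a form and $B^\vee[t]\subseteq N$. So Proposition 3.3 applies again. With §3.1 it gives (e) and completes (a). The inclusion $B^\vee[t]\subseteq N$ gives $M\subseteq N^\vee$, while (3.1) gives $N^\vee\subseteq M$. Hence $N^\vee=B^\vee_t$, and Theorem 4.2 gives $\widehat B=\mathcal U(\mathfrak g_-)$ and the second half of (f).

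Both forms $N$ are of function type, which proves the statement on dimension and height. The forms (5.1) are graded by the powers of $t$, and their structure maps are homogeneous. This gives the gradings in (b) and (c), the cobracket having degree $+1$ and the Poisson bracket degree $-1$.

To finish (c), choose homogeneous $x_i\in\widetilde B^+$ lifting a basis of $Q(\widetilde B)$. As $\widetilde B$ has degree zero part $\Bbbk$, they generate $\widetilde B$, by induction on the degree. They commute, and $x_i^p=0$ if $p>0$, so their reduced monomials span $\widetilde B$. These monomials are linearly independent: apply Lemma 2.3(b) to the shortest ones in a relation. This proves the two presentations.

If $p=0$, an enveloping algebra or polynomial algebra of finite dimension is $\Bbbk$, which gives the last assertion. Finally, bialgebra morphisms preserve augmentation ideals and commute with the $\delta_n$. They therefore respect all the forms above and the maps $\lambda$. ∎

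**Proposition 5.3.** *The $R$-modules $B'_t$ and $(B'_t)^\vee$ are free. So are $B^\vee_t$ and $(B^\vee_t)'$, provided $B^\vee$ has a basis containing a basis of each $J^n$. Such a basis exists if $\dim B^\vee$ is at most countable.*

*Proof.* Submodules of free $R$-modules are free, and the first two forms lie in $B'[t]$ by (3.1).

For $0\ne v\in B^\vee$, let $d(v)$ be the largest $n$ with $v\in J^n$. If $(e_i)$ is a basis as in the statement, the elements $t^{-d(e_i)}e_i$ form an $R$-basis of $B^\vee_t$. Its submodule $(B^\vee_t)'$ is then free too.

Now let $v_1,v_2,\dots$ be a basis of $B^\vee$. The function $d$ is bounded on each finite-dimensional subspace, so we may choose $e_i\in v_i+\sum_{j<i}\Bbbk v_j$ with $d(e_i)$ maximal. By maximality, the leading terms of the $e_i$ in $\widehat B$ are linearly independent. Hence the $e_i$ with $d(e_i)\ge n$ form a basis of $J^n$. ∎

## § 6 Function algebras, enveloping algebras and group algebras

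**6.1 Hopf algebras of geometrical type.** Let $H=\mathcal U(\mathfrak g)$. The proof of Lemma 2.3(a) shows that $D_n$ is spanned by the reduced monomials of length at most $n$. Hence $H'=H$, the algebra $H'_t$ is generated by $t\mathfrak g$, and $(H'_t)^\vee=H[t]$. By Theorem 5.2, $\operatorname{coLie}(G_+)$ is $\mathfrak g$ with zero cobracket. The algebra $\widetilde H$ is $S(\mathfrak g)$ if $p=0$, and $S(\mathfrak g)/(x^p:x\in\mathfrak g)$ if $p>0$.

Let instead $H=F[G]$, with cotangent space $\mathfrak g^\times=Q(H)$. If $p=0$, the form $H[t]$ is of function type, and $(H[t])^\vee$ has special fibre $\widehat H$. Theorem 4.2 gives $\mathfrak g_-=\mathfrak g^\times$ with zero bracket, so $\widehat H=S(\mathfrak g^\times)$. If $p>0$, Lemma 2.3(a) shows that $\mathfrak g_-$ is the span in $\widehat H$ of the elements $x^{p^n}$, for $x\in\mathfrak g^\times$ and $n\ge0$.

**6.2 Deformations which are not regular.** In [Ga1], §4.2 and Proposition 5.2, the deformations of $B^\vee$ are said to be always regular (all fibres isomorphic as vector spaces) and free. The proof presupposes a basis as in Proposition 5.3, which need not exist. We give a counterexample over every field.

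If $p>0$, let $G$ be the group of $p$-adic integers, written multiplicatively, and put $H=\Bbbk[G]$. Let $\mathfrak a_n$ be the ideal generated by the elements $g^{p^n}-1=(g-1)^{p^n}$, for $g\in G$. Then $H/\mathfrak a_n=\Bbbk[G/G^{p^n}]\cong\Bbbk[x]/(x^{p^n})$.

If $p=0$, let $\mathfrak g=z\,\mathfrak{sl}_2[[z]]$ and $H=U(\mathfrak g)$. Let $\mathfrak a_n$ be the ideal generated by $z^n\mathfrak g$, which is the span of the commutators with $n+1$ entries. Then $H/\mathfrak a_n=U(\mathfrak g/z^n\mathfrak g)$.

In both cases $H$ has uncountable dimension. Each $H/\mathfrak a_n$ has at most countable dimension and is a connected graded algebra, so the powers of its augmentation ideal intersect in zero. Moreover $\bigcap_n\mathfrak a_n=0$, because a finite subset of $G$, or a finite-dimensional subspace of $\mathfrak g$, embeds in the $n$-th quotient for large $n$. Therefore $H^\vee=H$.

The form $N=(H^\vee_t)'$ contains $H[t]$, and $t^{-1}N^+$ is closed under commutators and $p$-th powers. It follows that

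$$t^{-n}\mathfrak a_n\subseteq N\subseteq H^\vee_t\qquad(n\ge0).$$

Both $N$ and $H^\vee_t$ are graded by the powers of $t$. In either special fibre the components of positive degree vanish, and the component of degree $-n$ is a subquotient of $H/\mathfrak a_{n+1}$. So both special fibres have at most countable dimension, whereas both fibres at $t=1$ equal $H$. These two deformations are flat, but neither is free or regular.
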